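\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Thresholds and dlt centers]{Log canonical thresholds and the blow-up of a dlt center}
\author{Claude}
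\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Figueroa, Moraga, and Peng that log
canonical thresholds of bounded coregularity satisfy the ascending chain
condition. One blow-up replaces their induction on the dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The log canonical threshold $\lct(X,B;\Gamma)$ is the largest multiple of
$\Gamma$ that can be added to the pair $(X,B)$ while keeping it log canonical.
Shokurov predicted that, in a fixed dimension, these numbers satisfy the
ascending chain condition (ACC)~\cite{Sho92}. De Fernex, Ein, and
Musta\c{t}\u{a} confirmed this on smooth varieties~\cite{dFEM10}. Hacon,
McKernan, and Xu settled the general case, with coefficients in any set
satisfying the descending chain condition (DCC)~\cite{HMX14}. They deduced it
from the \emph{global ACC}, a finiteness theorem for the coefficients of log
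Calabi--Yau pairs of a fixed dimension. Birkar and Zhang extended both results
to generalized pairs~\cite{BZ16}.

Figueroa, Moraga, and Peng discovered that the dimension can be replaced by a
smaller invariant~\cite{FMP25}. A log canonical pair has \emph{coregularity at
most $c$} if the minimal log canonical centers of a dlt modification have
dimension at most $c$. Let $\LCT_c(I,J)$ be the set of thresholds
$t=\lct(X,B;\Gamma)$, in all dimensions, for which $B$ has coefficients in $I$,
$\Gamma$ has coefficients in $J$, and $(X,B+t\Gamma)$ has coregularity at most
$c$. The purpose of this article is to give a simpler proof of their main
theorem.

\begin{introthm}[{\cite[Theorem 1]{FMP25}}]\label{intro:acc}
If $c$ is a nonnegative integer and $I,J\subset\rr_{\geq 0}$ satisfy the DCC,
then $\LCT_c(I,J)$ satisfies the ACC.
\end{introthm}

We derive it from the following variant of~\cite[Theorem 4.1]{FMP25}, whose
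hypothesis concerns only one center on one model.

\begin{introthm}\label{intro:local}
Given $c\geq 0$ and a DCC set $I\subset\rr_{\geq 0}$, there is a finite set
$I_0$ with the following property. Let $(X,B)$ be a log canonical pair with
coefficients in $I$, and let $W$ be a log canonical center of a dlt
modification, with $\dim W\leq c$. Then every component of $B$ that contains the
image of $W$ has its coefficient in $I_0$.
\end{introthm}

In~\cite{FMP25}, the main step toward Theorem~\ref{intro:acc} is the projective
statement below. We do not use it, and we recover it from
Theorem~\ref{intro:local} by taking cones.

\begin{introthm}[{\cite[Theorem 2]{FMP25}}]\label{intro:global}
Fix $c\geq 0$ and a DCC set $I\subset\rr_{\geq 0}$. Among all projective log
canonical pairs $(X,B)$ of coregularity at most $c$, with coefficients in $I$
and $K_X+B\equiv 0$, only finitely many coefficients occur.
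\end{introthm}

All three theorems are proved for generalized pairs with real coefficients,
which is the generality of~\cite{FMP25}.

\subsection*{On the techniques of the article}
The proof in~\cite{FMP25}, the only earlier one that we know, lowers the
dimension of a log Calabi--Yau pair step by step. Each step takes dlt
modifications, runs a minimal model program (MMP) toward a Mori fiber space, and
splits into cases according to the outcome. The coregularity has to be followed
through adjunction, crepant birational maps, and general fibers. This rests on
the theory of dual complexes and $\pp^1$-links~\cite{Kol16,FS23}.

We replace that induction by a discrepancy computation on a projective bundle
(Lemma~\ref{lem:bundle}). No Mori fiber space, dual complex, or invariance
property of the coregularity is used. The deep inputs are the klt MMP over a
birational base~\cite{BCHM10} and the global ACC in dimension at most $c$. Both
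are also used in~\cite{FMP25}. Some input of the second kind is to be expected,
since Theorem~\ref{intro:acc} includes the ACC for thresholds in dimension
$c+1$.

Several ingredients are borrowed. The reduction of the ACC to a local finiteness
statement, the arithmetic of the coefficients, and the use of cones
follow~\cite{HMX14}. The idea of running an MMP until one log canonical place
fills a whole fiber comes from the proof of~\cite[Theorem 4.1]{FMP25}; see
also~\cite{Mor20}. The product structure on the exceptional divisor over a
stratum appears in~\cite[Paragraph 8]{Kol16}, and our computation with it
resembles the one for test configurations in~\cite[Section 4]{BHJ17}. The new
point is to apply the MMP to this particular divisor, and then to carry the
coefficient to $W$ by restricting a valuation.

\subsection*{Sketch of the proof}
Consider Theorem~\ref{intro:local}. After cutting by hyperplanes, $W$ maps to a
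point $x$, so adjunction makes $W$ a log Calabi--Yau pair of dimension at most
$c$. Let $D\ni x$ be a component of $B$ with coefficient $d<1$. The difficulty
is that the strict transform of $D$ may miss $W$.

Let $E$ be the divisor obtained by blowing up $W$. We look at $E$ on two models.
On one of them $E$ is the whole fiber over $x$, so $D$ must meet it. By
adjunction, a component $Q$ of the intersection has log discrepancy
\[
a_Q(E,B_E)=\frac{1-d-s}{m}<1,
\]
where $m$ is a positive integer and $s$ is a sum of elements of $I$. On the
other model $E$ is a projective bundle over $W$, with the toric boundary on each
fiber. The fiber directions contribute a nonnegative integer to any log
discrepancy, so they contribute nothing to this one. Hence either $d+s=1$, or
$Q$ restricts to a divisor $P$ over $W$ with log discrepancy $(1-d-s)/(me)$ for
a positive integer $e$. We extract $P$ and apply the global ACC in dimension at
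most $c$. This leaves finitely many possibilities for $d$.

\section{Preliminaries}

The base field $\kk$ is algebraically closed of characteristic zero, and
varieties are quasi-projective. A \emph{model} of $X$ is a normal variety with a
projective birational morphism to $X$. We use the negativity lemma in the form
of~\cite[Lemma 3.39]{KM98}. Everything in this section is standard. A reader
interested only in ordinary pairs may set $M=N=0$ throughout.

\subsection{Generalized pairs and coregularity}
We begin by fixing the terminology.

\begin{definition}
A \emph{generalized pair} $(X,B+M)$, from now on just a \emph{pair}, is given by
a normal variety $X$, an effective $\rr$-divisor $B$, a model
$f\colon X'\to X$, and a finite sum $M'=\sum\mu_jM'_j$. Here $\mu_j>0$ and each
$M'_j$ is a Cartier divisor on $X'$ that is nef over $X$. We set $M=f_*M'$ and
require $K_X+B+M$ to be $\rr$-Cartier. We freely pull the $M'_j$ back to higher
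models.

The \emph{terms} of the pair are the prime components of $B$ and the divisors
$M'_j$. Their coefficients in $B$ and $M'$ are the \emph{coefficients} of the
pair. Let $x\in X$ be a point, not necessarily closed. A component of $B$
\emph{passes through} $x$ if it contains $x$. The term $M'_j$ \emph{passes
through} $x$ if it is not numerically trivial on $f^{-1}(x)$.
\end{definition}

On a model $Y$, we write $M_Y$ for the trace of $M'$, and $K_Y+B_Y+M_Y$ for the
pull-back of $K_X+B+M$. We call $(Y,B_Y+M_Y)$ the \emph{log pull-back}. The
\emph{log discrepancy} of a prime divisor $E\subset Y$ is
$a_E(X,B+M)=1-\coeff_EB_Y$. The pair is \emph{lc} (resp.\ \emph{klt}) if all log
discrepancies are nonnegative (resp.\ positive). Divisors with log discrepancy
zero are \emph{lc places}, and their centers are \emph{lc centers}. By a
\emph{log resolution} we mean a smooth model $X'$ on which the $M'_j$ are
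defined and $B_{X'}$ has simple normal crossing (snc) support. An lc pair is
\emph{log Calabi--Yau} if $X$ is projective, the $M'_j$ are nef, and
$K_X+B+M\equiv 0$.

\begin{definition}
An lc pair is \emph{dlt} if, near the generic point of each lc center $W$, the
variety is smooth, $\lfloor B\rfloor$ is snc, and $W$ is a stratum of
$\lfloor B\rfloor$. A \emph{dlt modification} is a model that extracts only lc
places and on which the log pull-back is dlt. An lc pair has \emph{coregularity
at most $c$} if it has a dlt modification all of whose minimal lc centers have
dimension at most $c$. For a klt pair, we take this to mean $\dim X\leq c$.
\end{definition}

In~\cite{FMP25}, the coregularity is $\dim X-1-\dim\mathcal{D}$, where
$\dim\mathcal{D}$ denotes the least dimension of a maximal simplex in the dual
complex of a dlt modification. A maximal $k$-simplex is a minimal lc center of
codimension $k+1$. So a pair of coregularity at most $c$ in their sense
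satisfies the definition above.

The next statement is~\cite[Lemma 4.5]{BZ16}, followed by a $\qq$-factorial dlt
modification~\cite[Theorem 3.2]{Fil20}.

\begin{proposition}\label{prop:extract}
Let $(X,B+M)$ be lc and let $P$ be a prime divisor over $X$ with
$a_P(X,B+M)\leq 1$. Then $P$ appears on a $\qq$-factorial model $Y$ with klt
singularities, all of whose other exceptional divisors are lc places.
\end{proposition}

\subsection{Adjunction}
We now record the coefficients produced by adjunction. For a set
$I\subset\rr_{\geq0}$ containing $1$, let $I^+$ be the set of finite sums of
elements of $I$ that lie in $[0,1]$, including the empty sum. Put
\[
D(I)=\left\{1-\frac{1-s}{m}\ \middle|\ m\in\zz_{>0},\ s\in I^+\right\}.
\]
Then $D(D(I))=D(I)$, and if $I$ satisfies the DCC, so do $I^+$ and $D(I)$;
see~\cite[4.4]{MP04}.

Let $(X,B+M)$ be lc and let $S$ be the normalization of a component $S_0$ of
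$\lfloor B\rfloor$. Let $S'$ be the strict transform of $S_0$ on a log
resolution $f\colon X'\to X$. Pushing forward $B_{S'}=(B_{X'}-S')|_{S'}$ and
$\sum\mu_jM'_j|_{S'}$ gives an lc pair $(S,B_S+M_S)$. It does not depend on
$X'$, and its log pull-back to $S'$ has boundary
$B_{S'}$~\cite[Definition 4.7 and Remark 4.8]{BZ16}. When $X$ is
$\qq$-factorial, we attach to each term $T\neq S_0$ the divisor
\[
F_T=\begin{cases}
f^*T & \text{if $T$ is a component of $B$,}\\
f^*f_*M'_j-M'_j & \text{if $T=M'_j$.}
\end{cases}
\]
It is effective by the negativity lemma, and its support does not contain $S'$.

\begin{lemma}\label{lem:adj}
Suppose that $(X,B+M)$ has coefficients in a set $I\ni 1$.
\begin{enumerate}
\item The coefficients of $B_S$ lie in $D(I)$.
\item Let $X$ be $\qq$-factorial and let $T\neq S_0$ be a term with coefficient
$d$. If a component $Q$ of $F_T|_{S'}$ is not exceptional over $S$, then
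\[
a_Q(S,B_S+M_S)=\frac{1-d-s}{m}\qquad\text{for some } m\in\zz_{>0},\ s\in I^+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the computation from the proof of~\cite[Proposition 4.9]{BZ16}. Let
$Q$ be a prime divisor on $S$, and localize $X$ at the generic point of its
image. Now $X$ is a surface germ, so numerical pull-back defines the $F_T$ with
no assumption of $\qq$-factoriality. If $d_T$ is the coefficient of $T$, then
\[
0\leq a_Q(S,B_S+M_S)
=a_Q(S,\Diff_S0)-\sum_{T\neq S_0}d_T\coeff_Q(F_T|_{S'}).
\]
The classification of lc surface germs $(X,S_0)$ leaves two
cases~\cite[Section 3.3]{Kol13}. In the first, $a_Q(S,\Diff_S0)=0$. Then $Q$
lies in no $F_T$ and has coefficient $1$ in $B_S$. In the second,
$a_Q(S,\Diff_S0)=1/m$, and $m$ times any Weil divisor on the germ is Cartier.
Then each $\coeff_Q(F_T|_{S'})$ lies in $\frac1m\zz_{\geq0}$. Both assertions
follow.
\end{proof}

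Let $X'$ be a log resolution. A \emph{stratum} of $X'$ is a component $W'$ of an
intersection $S_1\cap\dots\cap S_r$, with $r\geq1$, of distinct components of
$B_{X'}$ of coefficient one. We set $B_{W'}=(B_{X'}-\sum S_i)|_{W'}$.

\begin{lemma}\label{lem:stratum}
Let $(X,B+M)$ be dlt with coefficients in a set $I\ni1$, let $W$ be an lc center
with normalization $W^\nu$, and let $X'$ be a log resolution. Then some stratum
$W'$ of $X'$ maps birationally onto $W$. Moreover,
$(W',B_{W'}+\sum\mu_jM'_j|_{W'})$ is the log pull-back of an lc pair
$(W^\nu,B_W+M_W)$, where $B_W$ has coefficients in $D(I)$.
\end{lemma}

\begin{proof}
Intersecting the components of $\lfloor B\rfloor$ through $W$ one at a time
gives a flag $X=W_0\supset W_1\supset\dots\supset W_r=W$. We apply adjunction
along it, normalizing at each step. By the snc condition at the generic point of
$W$, the divisor $W_{i+1}$ has coefficient one in the pair induced on $W_i^\nu$.
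Set $W'_0=X'$, and let $W'_{i+1}$ be the strict transform of $W_{i+1}$ in
$W'_i$. It has coefficient one in $B_{W'_i}$, so it is a stratum of $X'$. Take
$W'=W'_r$. The claim on the coefficients follows from Lemma~\ref{lem:adj}(1),
because $I\cap[0,1]\subset D(I)=D(D(I))$.
\end{proof}

\subsection{Global ascending chain condition}
The following result is~\cite[Theorem 1.6]{BZ16}. For $M=0$, it
is~\cite[Theorem 1.5]{HMX14}.

\begin{proposition}\label{prop:global}
Given $c\geq0$ and a DCC set $I\subset\rr_{\geq 0}$, there is a finite set
$\Omega$ with the following property. If $(X,B+M)$ is log Calabi--Yau, has
coefficients in $I$, and $\dim X\leq c$, then $\Omega$ contains the coefficients
of $B$ and every $\mu_j$ with $M'_j\not\equiv0$.
\end{proposition}

Numerically trivial $M'_j$ are excluded in~\cite{BZ16}. This makes no
difference: by the negativity lemma they descend to a $\qq$-factorial dlt
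modification, where they can be deleted.

\section{Two models of a log canonical place}

This section contains the two lemmas on which the proof rests. The first
compares the log discrepancies of a stratum with those of the exceptional
divisor of its blow-up.

\begin{lemma}\label{lem:bundle}
Let $W'$ be a stratum of a log resolution $X'$ of an lc pair. Let
$\widetilde X$ be the blow-up of $X'$ along $W'$, let $E\subset\widetilde X$ be
the preimage of $W'$, which is an lc place, and set
$B_E=(B_{\widetilde X}-E)|_E$. Let $Q$ be a prime divisor over $E$ with
$0<a_Q(E,B_E)<1$. Then there are a prime divisor $P$ over $W'$ and a positive
integer $e$ such that
\[
a_Q(E,B_E)=e\cdot a_P(W',B_{W'}).
\]
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_r$ be the components of $B_{X'}$ that contain $W'$. The map
$\pi\colon E\to W'$ is the $\pp^{r-1}$-bundle associated with the normal bundle
$\bigoplus\mathcal{O}_{W'}(S_i)$. We have
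\begin{equation}\label{eq:product}
B_E=H+\pi^*B_{W'},
\end{equation}
where $H$ is the sum of the coordinate hyperplanes. (If $r=1$, then $E=W'$ and
$H=0$.)

Restrict $\ord_Q$ to the subfield $\kk(W')\subset\kk(E)$. The restriction is
nontrivial, since otherwise $a_Q(E,B_E)=a_Q(E,H)$ would be an integer. Its
residue field has transcendence degree at least $(\dim E-1)-(r-1)=\dim W'-1$.
By Zariski's criterion~\cite[Lemma 2.45]{KM98}, the restriction equals
$e\cdot\ord_P$ for a prime divisor $P$ over $W'$ and a positive integer $e$.

Replace $W'$ by a smooth model on which $P$ appears, $E$ by its base change, and
both boundaries by their log pull-backs. Since $\pi$ is smooth,
\eqref{eq:product} still holds. The center of $Q$ now dominates $P$, so we may
work over a neighborhood of the generic point of $P$. There $H+\pi^*P$ is a
reduced snc divisor and $B_E=H+(1-a_P(W',B_{W'}))\pi^*P$. Therefore
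\[
a_Q(E,B_E)=a_Q(E,H+\pi^*P)+e\cdot a_P(W',B_{W'}).
\]
Both summands are nonnegative and their sum is less than one. The first is an
integer, so it is zero.
\end{proof}

The second lemma provides a model on which a given lc place is a whole fiber.
For ordinary pairs with rational coefficients, a related extraction theorem
is~\cite[Theorem 1]{Mor20}. We give a proof that needs only the termination of
the klt MMP with scaling.

\begin{lemma}\label{lem:fiber}
Let $E$ be an lc place of an lc pair $(X,B+M)$ whose center is a closed point
$x$. Then there is a $\qq$-factorial model $g\colon Y\to X$, extracting only lc
places, on which $E$ appears as a divisor and $g^{-1}(x)=E$ as sets.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:extract}, $E$ appears on a $\qq$-factorial model
$g\colon Y\to X$ with klt singularities that extracts only lc places. Among such
models, choose one for which $g^{-1}(x)$ has the fewest irreducible components.
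Suppose that $g^{-1}(x)\neq E$. The fiber is connected, so some other component
$G$ meets $E$. Let $n=\dim G\geq1$ and let $A$ be very ample on $Y$. Then
$E\cdot A^{n-1}\cdot G>0$. Hence, for small $\lambda>0$, the divisor
$L=\lambda A-E$ satisfies
\begin{equation}\label{eq:negative}
L\cdot A^{n-1}\cdot G<0.
\end{equation}

We have $L\sim_{\rr,X}K_Y+(B_Y-E+M_Y)+\lambda A\sim_{\rr,X}K_Y+\Theta$ for an
ordinary klt pair $(Y,\Theta)$. Indeed, moving a small multiple of $B_Y-E+M_Y$
into the ample summand makes the remaining pair klt. The nef part plus the ample
summand is then nef and big over $X$ on a log resolution, and Kodaira's lemma
turns it into a boundary. Since $g$ is birational, $\Theta$ is big over $X$.
By~\cite[Corollary 1.4.2]{BCHM10}, the $L$-MMP over $X$ with scaling of $A$ ends
with a $\qq$-factorial model $Y^+$ with klt singularities, on which the
transform $L^+$ of $L$ is nef over $X$.

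We keep the names $L$, $A$, $E$ for their transforms along the way. Each
contracted ray $R$ satisfies $L\cdot R<0=(L+\tau A)\cdot R$ for some $\tau>0$.
Thus $A\cdot R>0$ and
\[
E\cdot R=(\lambda+\tau)A\cdot R>0.
\]
So $E$ is never contracted. After a divisorial contraction, $E$ contains the
image of the exceptional locus, because it met every contracted curve. After a
flip, $E$ contains the flipped curves, because it is negative on them. Therefore
the MMP identifies $U=Y^+\setminus E$ with an open subset of $Y\setminus E$.

The set $U$ misses $G$. Otherwise, a curve $C\subset G$ cut out by $n-1$ general
members of $|A|$ would meet $U$, and so would have a strict transform
$C^+\subset Y^+$. On a common resolution, the pull-back of $L$ minus that of
$L^+$ is effective and vanishes over $U$. This gives
$L\cdot C\geq L^+\cdot C^+\geq0$, contrary to~\eqref{eq:negative}.

Apart from $E$, the components of the fiber of $Y^+$ over $x$ correspond to the
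components of $g^{-1}(x)$ that meet $U$. So this fiber has fewer components than
$g^{-1}(x)$, contradicting the choice of $Y$.
\end{proof}

\section{Proof of the theorems}

We first prove the local statement, and then deduce the other two from it.

\subsection{Local ascending chain condition}
Theorem~\ref{intro:local} is the case $M=0$ of the following result.

\begin{theorem}\label{thm:local}
Given $c\geq0$ and a DCC set $I\subset\rr_{\geq0}$, there is a finite set $I_0$
with the following property. Suppose that:
\begin{enumerate}
\item $(X,B+M)$ is an lc pair with coefficients in $I$;
\item $W$ is an lc center of a dlt modification $V\to X$, and $\dim W\leq c$;
and
\item $T$ is a term that passes through the generic point of the image
$Z\subset X$ of $W$.
\end{enumerate}
Then the coefficient of $T$ lies in $I_0$.
\end{theorem}

\begin{proof}
We may assume that $1\in I$. Let $\Omega\ni1$ be a finite set given by
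Proposition~\ref{prop:global} for $c$ and $I\cup D(I)$. Let $I_0$ be the set of
$d\in I$ such that either $d\in\Omega$ or
\begin{equation}\label{eq:finite}
1-d-s=k(1-b)\qquad\text{for some } s\in I^+,\ k\in\zz_{>0},\
b\in\Omega\cap[0,1].
\end{equation}
Both sides of~\eqref{eq:finite} lie in $[0,1]$, where the right side takes only
finitely many values. As $I^+$ satisfies the DCC, $I_0$ satisfies the ACC. It
also satisfies the DCC, so it is finite.

Let $d$ be the coefficient of $T$. We assume that $d\notin\Omega$ and
prove~\eqref{eq:finite}. Fix a log resolution $X'$ that dominates $V$.

\medskip\noindent\textit{Step 1: We reduce to the case where $Z$ is a closed
point $x$.}

After shrinking $X$ around the generic point of $Z$, the term $T$ passes through
every closed point of $Z$. (If $T=M'_j$, spread out a curve of positive degree
in the generic fiber.) If $\dim Z>0$, replace $X$ by a general hyperplane
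section, $V$ and $X'$ by its preimages, and $W$ by a component of the induced
section of $W$. By Bertini's theorem, the restricted pair satisfies (1) and (2).
The fibers of $X'\to X$ over the remaining points are unchanged. So the
restriction of $T$, or a component of it, is a term with coefficient $d$ that
passes through every closed point of the new $Z$. We repeat this until $Z$ is a
point.

\medskip\noindent\textit{Step 2: We construct $E$ and its two models.}

Apply Lemma~\ref{lem:stratum} to $W\subset V$. We get a stratum $W'\subset X'$
and a pair $(W^\nu,B_W+M_W)$ with coefficients in $I\cup D(I)$. This pair is log
Calabi--Yau, since $W$ maps to $x$. Let $E\subset\widetilde X$ be the lc place
obtained by blowing up $W'$. Its center on $X$ is $x$. Let $g\colon Y\to X$ be
the model of Lemma~\ref{lem:fiber} for $E$, and let $S$ be the normalization of
the divisor $g^{-1}(x)$. Choose a log resolution $X''$ that dominates
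$\widetilde X$ and $Y$. Let $p\colon X''\to Y$ be the induced morphism and
$E''\subset X''$ the strict transform of $E$. Adjunction to $S$ and to $E$ can
both be computed on $E''$, so
\begin{equation}\label{eq:same}
a_Q(S,B_S+M_S)=a_Q(E,B_E)
\end{equation}
for every prime divisor $Q$ on $E''$.

We regard $T$ as a term of $(Y,B_Y+M_Y)$, a pair with coefficients in $I$. It is
not the divisor $g^{-1}(x)$, because $d\neq1$. Let $F=F_T$ be the effective
divisor on $X''$ attached to it by means of $p$.

\medskip\noindent\textit{Step 3: Some component $Q$ of $F|_{E''}$ is not
exceptional over $S$.}

Suppose that $T$ is a component of $B$. Its strict transform on $Y$ is
$\qq$-Cartier and meets $g^{-1}(x)$. So it pulls back to a nonzero effective
divisor on $S$, and any component of that divisor gives $Q$.

Suppose that $T=M'_j$, and let $M''_j$ be its pull-back to $X''$, so that
$F=p^*p_*M''_j-M''_j$. Since $d\notin\Omega$, Proposition~\ref{prop:global}
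applied to $W^\nu$ gives $M'_j|_{W'}\equiv0$. Hence $M''_j|_{E''}\equiv0$, and
$F|_{E''}$ is numerically equivalent to the pull-back of $(p_*M''_j)|_S$. Assume
that $F|_{E''}$ is exceptional over $S$. Then it is zero by the negativity
lemma, so $p_*M''_j$ is numerically trivial on $g^{-1}(x)$. Thus
$M''_j\equiv-F$ on the fiber $X''_x$ over $x$. Since $T$ passes through $x$, the
support of $F$ meets $X''_x$. It does not contain $X''_x$, because it does not
contain $E''$. As $X''_x$ is connected, some curve $C\subset X''_x$ meets
$\Supp F$ without lying in it. Then $M''_j\cdot C=-F\cdot C<0$, although $M''_j$
is nef over $X$. This contradiction gives $Q$.

\medskip\noindent\textit{Step 4: We pass from $Q$ to a divisor over $W$.}

By Lemma~\ref{lem:adj}(2) and~\eqref{eq:same}, there are $m\in\zz_{>0}$ and
$s\in I^+$ with
\[
0\leq a_Q(E,B_E)=\frac{1-d-s}{m}<1.
\]
If this number is zero, then~\eqref{eq:finite} holds with $b=1$. Otherwise,
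Lemma~\ref{lem:bundle} gives a prime divisor $P$ over $W^\nu$ and a positive
integer $e$ with
\[
b:=1-a_P(W^\nu,B_W+M_W)=1-\frac{1-d-s}{me}\in D(I)\cap(0,1).
\]
Extract $P$ by Proposition~\ref{prop:extract}. The log pull-back is a log
Calabi--Yau pair of dimension at most $c$. Its coefficients lie in $I\cup D(I)$,
and $b$ is a coefficient of its boundary. Hence $b\in\Omega$,
and~\eqref{eq:finite} holds with $k=me$.
\end{proof}

\subsection{Thresholds of bounded coregularity}
Let $(X,B+M)$ be lc, let $\Gamma$ be an effective $\rr$-divisor, and let
$N'=\sum\nu_jN'_j$, where $\nu_j>0$ and the $N'_j$ are Cartier on $X'$ and nef
over $X$. Put $N=f_*N'$ and assume that $\Gamma+N$ is $\rr$-Cartier. The
threshold $\lct(X,B+M;\Gamma+N)$ is the supremum of the $t\geq0$ for which
\begin{equation}\label{eq:pair}
\bigl(X,(B+t\Gamma)+(M+tN)\bigr)
\end{equation}
is lc. Theorem~\ref{intro:acc} is the case $M=N=0$ of the next result, which
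is~\cite[Theorem 4.2]{FMP25}.

\begin{theorem}\label{thm:acc}
Fix $c\geq0$ and DCC sets $I,J\subset\rr_{\geq0}$. Consider the finite
thresholds $t=\lct(X,B+M;\Gamma+N)$ for which:
\begin{enumerate}
\item the coefficients of $B$ and the $\mu_j$ lie in $I$;
\item the coefficients of $\Gamma$ and the $\nu_j$ lie in $J$; and
\item the pair~\eqref{eq:pair} has coregularity at most $c$.
\end{enumerate}
The set of these thresholds satisfies the ACC.
\end{theorem}

\begin{proof}
Let $t>0$ be such a threshold. Put $G=f^*(\Gamma+N)-N'$, and choose $X'$ smooth
with $\Supp B_{X'}\cup\Supp G$ snc. The log pull-back of~\eqref{eq:pair} has
boundary $B_{X'}+tG$. Since $t$ is the threshold, some lc place
$E_0\subset X'$ of~\eqref{eq:pair} has $\coeff_{E_0}G>0$. On the dlt
modification given by (3), the center of $E_0$ contains a minimal lc center $W$,
and $\dim W\leq c$. Let $\eta\in f(E_0)$ be the generic point of the image of
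$W$.

We claim that a component of $\Gamma$ or one of the $N'_j$ passes through
$\eta$. Suppose not. Shrinking $X$ around $\eta$, we may assume that $X$ is
affine and $\Gamma=0$. Then $G$ is exceptional, and it is numerically trivial on
$f^{-1}(\eta)$. As $f$ is birational and $X$ is affine, there is a divisor
$A\geq0$ on $X'$ with $-A$ ample over $X$. For every $n>0$, the divisor $nG-A$
is ample on $f^{-1}(\eta)$, hence over a neighborhood of $\eta$. The negativity
lemma gives $A-nG\geq0$ over that neighborhood. So
$n\coeff_{E_0}G\leq\coeff_{E_0}A$ for all $n$, which is impossible. This proves
the claim.

Now suppose that $0<t_1<t_2<\cdots$ are thresholds as in the statement. The
corresponding pairs~\eqref{eq:pair} have coefficients in the DCC set
\[
\{i+t_kj\mid i\in I\cup\{0\},\ j\in J\cup\{0\},\ k\geq1\}.
\]
By the claim and Theorem~\ref{thm:local}, there are $i_k\in I\cup\{0\}$ and
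$j_k\in J\setminus\{0\}$ such that the numbers $i_k+t_kj_k$ lie in a finite set.
Along a subsequence, $i_k$ and $j_k$ are nondecreasing. Then $i_k+t_kj_k$ is
strictly increasing, a contradiction.
\end{proof}

\subsection{Log Calabi--Yau pairs of bounded coregularity}
Finally, we deduce Theorem~\ref{intro:global}, again for generalized pairs.

\begin{theorem}\label{thm:global}
Proposition~\ref{prop:global} remains true if the condition $\dim X\leq c$ is
replaced by the condition that $(X,B+M)$ has coregularity at most $c$.
\end{theorem}

\begin{proof}
Otherwise, some sequence of such pairs realizes infinitely many of the
coefficients in question. We may assume that each pair $(X,B+M)$ in the sequence
is dlt, and that it has a subvariety $W$ of dimension at most $c$ which is an lc
center or $X$ itself.

The divisor $-(K_X+B+M)$ is a real combination of numerically trivial Cartier
divisors $P$. Using $rP=(r+n)P+n(-P)$ with $n\gg0$, we add it to the nef part of
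the $k$-th pair, so that all the new coefficients exceed $k$. The coefficients
of the whole sequence still satisfy the DCC, the log discrepancies are
unchanged, and now $K_X+B+M=0$.

Let $\rho\colon V\to X$ be the total space of an anti-ample line bundle, and let
$V\to C$ contract the zero section $X_0$ to the vertex of the normal affine
cone. The pair $(V,X_0+\rho^*B+\rho^*M)$ is dlt, and its log canonical divisor
is linearly trivial. So it is a dlt modification of its push-forward to $C$. The
copy of $W$ in $X_0$ is an lc center over the vertex. The terms induced by the
components of $B$, and by those $M'_j$ that are not numerically trivial, pass
through the vertex. By Theorem~\ref{thm:local}, their coefficients lie in a
finite set, a contradiction.
\end{proof}

\section{Examples}

We close by showing that both cases in Step 4 of the proof of
Theorem~\ref{thm:local} occur.

\begin{example}
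Let $X=\mathbb{A}^2$ and $B=L_0+dL_1+(1-d)L_2$, where $0<d<1$ and the $L_i$ are
distinct lines through the origin. The blow-up of the origin is a dlt
modification. Its minimal lc center $W$ is the point where $L_0$ meets the
exceptional curve, and $L_1$ misses $W$. For $Y$ we can take the weighted
blow-up with weights $(1,2)$, where the equation of $L_0$ has weight $2$. Both
$L_1$ and $L_2$ meet $E$ at the $A_1$ point $Q$ of $Y$, and
\[
a_Q(E,B_E)=\frac{1-d-(1-d)}{2}=0.
\]
\end{example}

\begin{example}
Let $X=\mathbb{A}^2\times\mathbb{A}^{n-2}$ and
\[
B=\sum d_i\,(L_i\times\mathbb{A}^{n-2})+\{z_1\cdots z_{n-2}=0\},
\]
where the $L_i$ are distinct lines through the origin, $0<d_i<1$, and
$\sum d_i=2$. The blow-up of $\{0\}\times\mathbb{A}^{n-2}$ is a dlt modification
with minimal lc center $W\simeq\pp^1$. For $Y$ we can take the blow-up of the
origin of $X$, and the map from its exceptional divisor $\pp^{n-1}$ to $W$ is a
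linear projection. For the component $L_i\times\mathbb{A}^{n-2}$, the divisor
$Q$ is the hyperplane over the point $P=[L_i]\in W$, and
$a_Q(E,B_E)=a_P(W,B_W)=1-d_i$.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q. Zhang,
\emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized
pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[BHJ17]{BHJ17}
S.~Boucksom, T.~Hisamoto, and M.~Jonsson,
\emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of
pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[dFEM10]{dFEM10}
T.~de Fernex, L.~Ein, and M.~Musta\c{t}\u{a},
\emph{Shokurov's ACC conjecture for log canonical thresholds on smooth
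varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem[FMP25]{FMP25}
F.~Figueroa, J.~Moraga, and J.~Peng,
\emph{Log canonical thresholds and coregularity},
Doc. Math. \textbf{30} (2025), 183--218.
We refer to the version arXiv:2204.05408.

\bibitem[Fil20]{Fil20}
S.~Filipazzi,
\emph{On a generalized canonical bundle formula and generalized adjunction},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 1187--1221.

\bibitem[FS23]{FS23}
S.~Filipazzi and R.~Svaldi,
\emph{On the connectedness principle and dual complexes for generalized pairs},
Forum Math. Sigma \textbf{11} (2023), e33.

\bibitem[HMX14]{HMX14}
C.~D. Hacon, J.~McKernan, and C.~Xu,
\emph{ACC for log canonical thresholds},
Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar,
\emph{Singularities of the minimal model program},
Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

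\bibitem[Kol16]{Kol16}
J.~Koll\'ar,
\emph{Sources of log canonical centers},
in Minimal models and extremal rays (Kyoto, 2011),
Adv. Stud. Pure Math. 70, 2016, 29--48; arXiv:1107.2863.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[MP04]{MP04}
J.~McKernan and Yu.~Prokhorov,
\emph{Threefold thresholds},
Manuscripta Math. \textbf{114} (2004), 281--304.

\bibitem[Mor20]{Mor20}
J.~Moraga,
\emph{Extracting non-canonical places},
Adv. Math. \textbf{375} (2020), 107415.

\bibitem[Sho92]{Sho92}
V.~V. Shokurov,
\emph{Three-dimensional log perestroikas},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\end{thebibliography}

\end{document}
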